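# Swarming Is Optimal for Stochastic Convex Optimization on Every Schedule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately asynchronous threads can minimize a smooth convex function from noisy gradients, under an arbitrary pattern of computation and communication. A threshold rule assigns an integer level $\ell$ to each gradient query. We prove that the minimax error at that query is $LR^2/(\ell+1)^2$ up to absolute constants, where $L$ is the smoothness constant and $R$ the initial distance. The lower bound covers all randomized algorithms, even those designed for the given pattern. The upper bound is attained, at every thread and every time, by one swarming algorithm with no leader and no knowledge of the network. We prove an analogous theorem for strongly convex functions, and bounds matching up to a logarithmic factor for nonconvex functions. For exponential sampling times we deduce the optimal real-time complexity on complete and bounded-degree networks.

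## 1. Introduction

We study the problem
$$\min_{x\in\mathbb R^m}f(x)$$
when several threads, each working at its own pace, can evaluate $\nabla f$ only with noise.

**Assumption 1.1.** A query at $x$ returns $g(x,\xi)$, with an independent copy of $\xi$ for each query. For all $x$, $\mathbb E g(x,\xi)=\nabla f(x)$ and $\mathbb E\|g(x,\xi)-\nabla f(x)\|^2\le\sigma^2$, where $\sigma>0$.

Pu and Garcia [1] let $N$ such threads run stochastic gradient descent while attracting one another along the edges of a network. On well-connected networks with exponential sampling times, their scheme reduces noise as well as a synchronous average of $N$ samples, and runs about $\ln N$ times faster. This compares two particular algorithms. The underlying questions are how fast *any* algorithm can be on a given asynchronous network, and whether a leaderless averaging rule can reach that speed.

This paper answers both questions for convex objectives. The network may be directed and time-varying, and the sampling times and delays are arbitrary. In the terminology of Woodworth et al. [2], we find the minimax error of every oracle graph under Assumption 1.1. We also show that methods which collect each batch of samples at a common point can miss this error by an unbounded factor.

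Section 2 gives the model, the algorithm and related work. Section 3 states the main lemmas and Section 4 the theorems. Section 5 evaluates the rates in the model of [1], and Section 6 concludes.

## 2. Preliminaries

A *schedule* is a finite set $P$ of queries with a strict partial order $\prec$. We call $u$ a *predecessor* of $v$, written $u\prec v$, if the sample produced by $u$ can reach the thread making $v$ before $v$ begins.

An *algorithm* assigns to each $v$ a query point $y_v$ and a reported solution $\hat x_v$. Both are measurable functions of a shared random seed and the samples of the predecessors of $v$. These functions may depend on all of $P$. A final report is an element of $P$ without successors. This is the graph oracle model of [2], and it does not limit message sizes.

We call $f$ *$L$-smooth* if $\nabla f$ is $L$-Lipschitz, and write $f^*=\inf f$.

### A Centralized Algorithm

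A *batch method* fixes nonempty sets $B_1\prec\dots\prec B_q\prec v$, where each element of a set precedes each element of the next. All queries in $B_i$ use one point computed from the earlier batches, and other samples are ignored. The centralized scheme of [1] and the homogeneous methods of [4, 6] have this form.

### A Swarming Algorithm with Levels

Fix positive integer *thresholds* $b_1,b_2,\dots$. Put $P_0=P$ and
$$P_k=\{v:\ v\text{ has at least }b_k\text{ predecessors in }P_{k-1}\}.$$
The *level* of $v$ is $\ell(v)=\max\{k:v\in P_k\}$. When all thresholds equal $b$, we write $D_b(v)$ for the level. Thus $D_1$ is the usual depth.

The algorithm uses numbers $\theta_k\in(0,1]$ and linear maps $Z_k$. Each query has a state $(x_v,z_v)$ and reports $x_v$. A query of level $k-1$ computes
$$\tilde z=Z_k(x_v,z_v),\qquad y_v=(1-\theta_k)x_v+\theta_k\tilde z,\qquad g_v=g(y_v,\xi_v),\tag{2.1}$$
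and publishes the *proposal*
$$(x_v^+,z_v^+)=\Big(y_v-\frac{g_v}{L},\ \tilde z-\frac{g_v}{L\theta_k}\Big).\tag{2.2}$$
At level $0$ the state is $(0,0)$. At level $k\ge1$ it is
$$(x_v,z_v)=\frac1{|S_v|}\sum_{u\in S_v}(x_u^+,z_u^+),\tag{2.3}$$
where $S_v$ is any set of at least $b_k$ predecessors of level $k-1$, chosen independently of the sample values. Such a set exists by Lemma 3.1.

The rule can be run locally. A thread stores its level $k$, its state, and a list of the labelled proposals it has seen from queries of level $k$. It copies the memory of any neighbor at a higher level, and merges lists with any neighbor at the same level. Once its list has at least $b_{k+1}$ entries, it averages them and moves up.

### 2.1. Sampling Times

Sampling times and delays enter only through $P$. We allow $P$ to be random under the following standing assumption.

**Assumption 2.1.** The schedule is independent of the noise variables $\xi_v$ and of the seed, and is not affected by the algorithm.

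### 2.2. A Preview of the Main Results

Suppose $f$ is convex and $L$-smooth with a minimizer of norm at most $R$, and let $b_k=\lceil\sigma^2k^3/(L^2R^2)\rceil$. On every schedule and at every $v$, both the best achievable error and the worst-case error of (2.1)–(2.3) are of order
$$\frac{LR^2}{(\ell(v)+1)^2}.$$
Hence a noisy asynchronous computation is worth $\ell(v)$ noiseless accelerated gradient steps.

### 2.3. Literature Review

The closest work is [2] and [6]. Woodworth et al. [2] proved lower bounds for general oracle graphs in terms of depth and size, and noted that these can be loose for particular graphs. Tyurin and Richtárik [6] treated networks with fixed sampling times and delays. For symmetric delays, their nonconvex upper bound is within a factor $\log N$ of their lower bound for zero-respecting algorithms.

Other special schedules have also been studied. Intermittent communication was settled up to a factor $\log^2N$ in [3]. Optimal times without communication delays appear in [4, 5], and the recursion in [5] is a centralized counterpart of $D_b$. Bandwidth constraints are treated in [7], general upper-bound frameworks in [8, 9], and the effect of topology on gossip methods in [10, 11]. Servers with random sampling times are analyzed in [12, 13]. We know of no earlier matching bounds for all schedules.

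Our proofs use several known ideas. The step (2.1)–(2.2) is Nesterov's [14] in the stochastic form of Lan [15], and the shrinkage in Theorem 4.2 follows dual averaging [16]. The sets $P_k$ arise from the peeling used in bootstrap percolation [22]. The lower bounds build on smoothed maximum functions [18], the nonconvex chain and the rotation and soft-projection arguments of [19], and oracles that hide coordinates in noise [20]. Chains whose links require several discovered coordinates appear in [21].

## 3. Preliminary Analysis

We begin with the combinatorics of levels.

**Lemma 3.1.**

(a) If $u\prec v$, then $\ell(u)\le\ell(v)$. Each $v$ has fewer than $b_{\ell(v)+1}$ predecessors of level $\ell(v)$, and at least $b_k$ of level exactly $k-1$ for each $1\le k\le\ell(v)$.

(b) If $b_k\le b$ for $k\le K$, then $\ell(v)\ge\min\{K,D_b(v)\}$. If $b_k\ge b$ for $k\ge K$, then $D_b(v)\ge\ell(v)-K+1$.

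(c) $D_{jb}(v)\ge\lfloor D_b(v)/j\rfloor$ for positive integers $j$.

(d) If $J$ is a positive integer with $J^J\ge|P|$, there are batches $B_1\prec\dots\prec B_q\prec v$ of size at least $b$ with $q=\lfloor D_b(v)/J\rfloor$.

*Proof.* See Appendix B.1.

The next lemma gives both convex upper bounds. Fix any $\theta_0>0$ and let
$$\Phi_k(x,z)=f(x)-f^*+\tfrac12L\theta_k^2\|z-x^*\|^2.$$

**Lemma 3.2.** Let $f$ be $L$-smooth and $\mu$-strongly convex, $\mu\ge0$, with minimizer $x^*$. Suppose that for all $k\ge1$ and all $x,z$, with $\tilde z,y$ as in (2.1),
$$\frac{L\theta_k^2}{2}\|\tilde z-x^*\|^2\le(1-\theta_k)\frac{L\theta_{k-1}^2}{2}\|z-x^*\|^2+\frac{\mu\theta_k}{2}\|y-x^*\|^2+\rho_k.\tag{3.1}$$
If $\phi_0\ge\Phi_0(0,0)$ and $\phi_k\ge(1-\theta_k)\phi_{k-1}+\rho_k+\sigma^2/(Lb_k)$, then
$$\mathbb E\,\Phi_{\ell(v)}(x_v,z_v)\le\phi_{\ell(v)}\quad\text{for every }v.$$

*Proof.* See Appendix B.2.

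*Remark.* The states averaged in (2.3) may be far apart. Convexity of $\Phi_k$ makes their disagreement harmless, while their common level makes their new noise terms conditionally independent. No cohesion estimate or spectral gap is needed.

For the lower bounds, fix $K$ and let
$$I=\{(k,j):1\le k\le K,\ 1\le j\le2b_k-1\}.$$
The indices $(k,\cdot)$ form *block* $k$. This block is *closed* at $s\in\mathbb R^I$ if at least $b_k$ of its coordinates vanish. A function $H:\mathbb R^I\to\mathbb R$ is *gated* if its gradient is bounded and Lipschitz and the following hold.

- **(G1)** If blocks $k,\dots,K$ are closed at $s$, $l>k$ and $s_{li}=0$, then $\partial_{li}H(s)=0$.
- **(G2)** $4(b_k-1)\sum_j(\partial_{kj}H(s))^2\le\sigma^2$ for all $k,s$.

For $\lambda,r>0$ and $U\in\mathbb R^{m\times I}$ with orthonormal columns, define
$$f_U(x)=H(U^T\psi(x))+\lambda\|x\|^2,\qquad\psi(x)=\frac{x}{\sqrt{1+\|x\|^2/r^2}}.\tag{3.2}$$
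Direct differentiation shows that the Jacobian $D\psi$ is symmetric, has norm at most $1$, and is $6/r$-Lipschitz.

**Lemma 3.3.** Fix a gated $H$ and $\lambda,r,n$. For all small enough $\tau>0$ there are a dimension $m$ and oracles $g_U$ for $f_U$, satisfying Assumption 1.1, with the following property. Let $U$ be uniformly distributed. For every schedule with $|P|\le n$, every algorithm and every $v$ with $\ell(v)<K$, with probability at least $1/2$, block $K$ of $U^T\psi(\hat x_v)$ has at least $b_K$ coordinates in $[-\tau,\tau]$.

*Proof.* See Appendix B.3.

**Lemma 3.4.** Let $\theta\in(0,1]$ and $\varepsilon_k=\Delta e^{-\theta k/2}$. Suppose $b_k-1\le\sigma^2/(\theta L\varepsilon_k)$ for $k\le K$. For each $n$ there is a distribution on instances $(f,g)$ satisfying Assumption 1.1 such that:

(a) each $f$ is $\theta^2L$-strongly convex and $203L$-smooth, with $f(0)-f^*\le\Delta$;

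(b) for every schedule with $|P|\le n$, every algorithm and every $v$ with $\ell(v)<K$, we have $\mathbb E[f(\hat x_v)-f^*]\ge\varepsilon_K/800$.

*Proof.* See Appendix B.4.

## 4. Main Results

Assumptions 1.1 and 2.1 hold throughout. The schedule $P$ and the query $v\in P$ are fixed and arbitrary. Worst cases range over all dimensions and admissible oracles. The symbol $\asymp$ means equality up to absolute constant factors.

### 4.1. Strongly Convex Objective Functions

**Theorem 4.1.** Let $0<\mu\le L$, and set
$$\theta=\sqrt{\mu/L},\qquad\varepsilon_k=\Delta e^{-\theta k/2},\qquad b_k=\lceil\sigma^2/(\theta L\varepsilon_k)\rceil.$$
Consider $\mu$-strongly convex functions with $f(0)-f^*\le\Delta$.

(a) If $f$ is $L$-smooth, the swarming algorithm with $\theta_k=\theta$ and $Z_k(x,z)=(\theta x+z)/(1+\theta)$ satisfies
$$\mathbb E[f(x_v)-f^*]\le2\varepsilon_{\ell(v)}.$$

(b) For every algorithm there is a $203L$-smooth instance with
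$$\mathbb E[f(\hat x_v)-f^*]\ge\varepsilon_{\ell(v)}/1400.$$

*Proof.* See Appendix C.1.

*Remark.* The two parts match up to a constant factor in the error and in the condition number. The latter plays the role of the usual constant in the exponent of a linear rate.

### 4.2. General Convex Optimization

Consider convex $L$-smooth functions with a minimizer of norm at most $R$. Let $\mathcal E(v)$ be the infimum over algorithms of the worst-case value of $\mathbb E[f(\hat x_v)-f^*]$.

**Theorem 4.2.** With $b_k=\lceil\sigma^2k^3/(L^2R^2)\rceil$,
$$10^{-6}\,\frac{LR^2}{(\ell(v)+1)^2}\ \le\ \mathcal E(v)\ \le\ \frac{11\,LR^2}{(\ell(v)+1)(\ell(v)+2)}.$$
The upper bound is attained for all $P$ and $v$ simultaneously by the swarming algorithm with
$$\theta_k=\frac3{k+2},\qquad Z_k(x,z)=\frac{(k-1)(k+2)}{(k+1)^2}\,z.$$

*Proof.* See Appendix C.2.

The rate can also be written through the depths $D_b$, which depend on the schedule alone.

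**Corollary 4.3.**
$$\mathcal E(v)\asymp\min\left\{LR^2,\ \inf_{b:\,D_b(v)\ge1}\left[\frac{LR^2}{D_b(v)^2}+\frac{\sigma R}{\sqrt{b\,D_b(v)}}\right]\right\}.$$

*Proof.* Let $D=D_b(v)\ge1$ and $K=\min\{D,\lfloor(bDL^2R^2/(2\sigma^2))^{1/4}\rfloor\}$. If $K\ge1$, then $j=\lfloor D/K\rfloor\ge D/(2K)$ satisfies $jb\ge b_K$, so Lemma 3.1(b),(c) give $\ell(v)\ge K$. This is trivial if $K=0$. Hence
$$LR^2/(\ell(v)+1)^2\le LR^2/D^2+\sqrt2\,\sigma R/\sqrt{bD}.$$
Conversely, if $\ell(v)\ge1$, take $k=\lceil\ell(v)/2\rceil$ and $b=b_k$. Lemma 3.1(b) gives $D_b(v)\ge k$, so the bracket is at most $2LR^2/k^2$. If $\ell(v)=0$, use the first term of the minimum. ∎

#### 4.2.1. Comparison with Centralized Implementation

**Corollary 4.4.** For each integer $D\ge1$ there are a schedule and a noise level for which swarming has error at most $11LR^2/D^2$, while every batch method has worst-case error at least $10^{-7}LR^2$.

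*Proof.* Let $P$ be the complete $D^4$-ary tree of height $D$, directed toward its root $v$, and let $\sigma^2=DL^2R^2$. Then $b_k=Dk^3$ and $\ell(v)=D$.

In a batch method, all later batches lie on the path from an element of $B_1$ to the root. They therefore contain fewer than $D<b_2$ queries in total. The method is an algorithm for the smaller schedule $B_1\prec\dots\prec B_q\prec v$ with no relations inside a batch. In that schedule $\ell(v)\le1$, and Theorem 4.2 applies. ∎

### 4.3. Nonconvex Optimization

Let $\mathcal E_{\rm nc}(v)$ be the minimax value of $\mathbb E\|\nabla f(\hat x_v)\|^2$ over $L$-smooth functions with $f(0)-f^*\le\Delta$.

**Theorem 4.5.** Let $J$ be the least positive integer with $J^J\ge|P|$. For an absolute constant $c>0$,
$$c\,\mathcal M(v)\le\mathcal E_{\rm nc}(v)\le4J\,\mathcal M(v),\qquad\mathcal M(v)=\inf_{b\ge1}\left[\frac{L\Delta}{D_b(v)+1}+\frac{\sigma^2}b\right].$$

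*Proof.* See Appendix C.3.

*Remark.* The factor $J=O(\log|P|/\log\log|P|)$ arises only when levels are converted to batches. We do not know whether it can be removed in general.

It is absent for threads that sample without pause at fixed speeds and have fixed symmetric delays. Let $t^*(b)$ be the least time in which some thread can receive $b$ samples all begun at or after a given instant. The first query with $D_b=k+1$ begins at least $t^*(b)$ after the first with $D_b=k$. By (C.2) below, reaching error $\varepsilon\ll L\Delta$ takes time $\Omega\big((L\Delta/\varepsilon)\,t^*(\lceil\sigma^2/\varepsilon\rceil)\big)$. This matches the upper bound of [6] without the factor $\log N$.

## 5. Real-Time Examples

We return to the model of [1]. There are $N$ threads on an undirected graph $\mathcal G$, with independent exponential sampling times of mean $\Delta t$. Samples cannot be interrupted. When a thread finishes a sample, it reads its neighbors' memories and starts the next one.

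For the class of Theorem 4.2, let $T(\varepsilon)$ be the infimum of the times at which a thread, chosen in advance, can guarantee expected error $\varepsilon$. Put
$$K=\sqrt{LR^2/\varepsilon},\qquad S=\sigma^2R^2/\varepsilon^2.$$
Let $V(t)$ be the largest size of a ball of radius $t$ in $\mathcal G$, and let $t_{\mathcal G}(b)$ be the least positive integer $t$ with $tV(t)\ge b$.

**Corollary 5.1.** Suppose $K$ exceeds a large absolute constant.

(a) If $\mathcal G$ is complete, then
$$T(\varepsilon)\asymp\Delta t\left(\frac K{\sqrt N}+\sqrt{\frac{KS}N}+\frac SN\right).$$

(b) If $\mathcal G$ has maximum degree $\bar d$ and $K\ge\ln N$, then $T(\varepsilon)\asymp\Delta t\,K\,t_{\mathcal G}(S/K)$, with constants depending only on $\bar d$.

The swarming algorithm attains both rates.

*Proof.* See Appendix C.4.

By Corollary 4.3, the best synchronous scheme needs order $K+S/N$ rounds, each of mean length about $\Delta t\ln N$. On the complete graph, the speed-up $\ln N$ found in [1] is therefore optimal in order when $S\ge NK$. The optimal speed-up grows to $\sqrt N\ln N$ when $S\le K$.

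On sparse networks the rate is governed by volume growth. A torus of fixed dimension $d$ gives
$$T(\varepsilon)/\Delta t\asymp K+K^{d/(d+1)}S^{1/(d+1)}+S/N.$$
A complete binary tree and a bounded-degree expander have the same optimal rate, although their algebraic connectivities are of order $1/N$ and $1$.

## 6. Conclusions

For smooth convex stochastic optimization, one integer determines the minimax error at every point of every schedule, and a single leaderless averaging rule attains it. Our results concern a common objective, known problem parameters, and unrestricted dimension and message size. Relaxing these conditions on general schedules, and settling the factor $J$ in Theorem 4.5, remain open.

## Appendix A. Main Notations

| Symbol | Meaning |
|---|---|
| $P,\ \prec$ | Queries and their causal order |
| $b_k,\ \ell(v)$ | Thresholds and level |
| $D_b(v)$ | Level for the constant threshold $b$ |
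| $(x_v,z_v),\ y_v$ | State and query point |
| $L,\ \mu$ | Smoothness and strong convexity constants |
| $R,\ \Delta$ | Bounds on the initial distance and the initial gap |

## Appendix B. Proofs of Preliminary Results

### B.1. Proof of Lemma 3.1

(a) By transitivity each $P_k$ is upward closed. Thus $P_k\subset P_{k-1}$ and $\ell$ is monotone. The first count follows from $v\notin P_{\ell(v)+1}$. For the second, take a minimal $w\preceq v$ in $P_k$. None of its predecessors lies in $P_k$, and at least $b_k$ lie in $P_{k-1}$.

(b) Write $P_k^b$ for the sets with constant threshold $b$. Induction gives $P_k^b\subset P_k$ for $k\le K$ in the first case, and $P_{K-1+i}\subset P_i^b$ for $i\ge0$ in the second.

(c) If $D_b(v)\ge jk$, then by (a) the query $v$ has at least $jb$ predecessors with $D_b\ge j(k-1)$. Induct on $k$.

(d) Suppose $D_b(v)\ge J$. By (a) there are at least $b^J$ chains $v\succ u_1\succ\dots\succ u_J$ with $D_b(u_i)=D_b(v)-i$. At least $b^J/|P|\ge(b/J)^J$ of them share an endpoint $u$.

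Let $B=\{w:u\preceq w\prec v\}$, and let $n_i$ count its elements with $D_b(w)=D_b(v)-i$. Then $n_1\cdots n_J\ge(b/J)^J$, so $|B|\ge b$ by the arithmetic–geometric mean inequality. Take $B$ as the last batch and repeat from $u$. ∎

### B.2. Proof of Lemma 3.2

Let $T_k(x,z)=(x^+,z^+)$ be the proposal computed with the exact gradient $g=\nabla f(y)$, and write $\theta=\theta_k$. Smoothness gives $f(x^+)\le f(y)-\|g\|^2/(2L)$. Expanding $\|z^+-x^*\|^2$ yields
$$\Phi_k(x^+,z^+)\le f(y)-f^*-\theta\langle g,\tilde z-x^*\rangle+\tfrac12L\theta^2\|\tilde z-x^*\|^2.$$
Since $\theta(\tilde z-x^*)=(1-\theta)(y-x)+\theta(y-x^*)$, strong convexity gives
$$f(y)-f^*-\theta\langle g,\tilde z-x^*\rangle\le(1-\theta)(f(x)-f^*)-\tfrac12\mu\theta\|y-x^*\|^2.$$
Together with (3.1), these imply
$$\Phi_k(T_k(x,z))\le(1-\theta)\Phi_{k-1}(x,z)+\rho_k.\tag{B.1}$$

Let $\mathcal F_k$ be generated by $\{\xi_u:\ell(u)<k\}$. By induction, every state of level $k$ is square integrable and $\mathcal F_k$-measurable. For $\ell(v)=k\ge1$, write
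$$(x_v,z_v)=(\bar x,\bar z)-\big(e/L,\ e/(L\theta)\big),$$
where $(\bar x,\bar z)$ and $e$ are the averages over $u\in S_v$ of $T_k(x_u,z_u)$ and $g_u-\nabla f(y_u)$.

The pair $(\bar x,\bar z)$ and the points $y_u$ are $\mathcal F_{k-1}$-measurable. The variables $\xi_u$, $u\in S_v$, are independent of one another and of $\mathcal F_{k-1}$. Given $\mathcal F_{k-1}$, the vector $e$ therefore has mean zero and second moment at most $\sigma^2/b_k$. By smoothness,
$$\Phi_k(x_v,z_v)\le\Phi_k(\bar x,\bar z)-\big\langle\nabla f(\bar x)/L+\theta(\bar z-x^*),\,e\big\rangle+\|e\|^2/L.$$
Take expectations, apply Jensen's inequality to $\Phi_k(\bar x,\bar z)$, and use (B.1):
$$\mathbb E\Phi_k(x_v,z_v)\le\frac{1-\theta}{|S_v|}\sum_{u\in S_v}\mathbb E\Phi_{k-1}(x_u,z_u)+\rho_k+\frac{\sigma^2}{Lb_k}.$$
Induction on $k$ finishes the proof. ∎

### B.3. Proof of Lemma 3.3

*The oracle.* Let $\xi=(j_1,\dots,j_K,\beta)$ have independent entries. Here $j_k$ is uniform on $\{1,\dots,2b_k-1\}$, and $\beta$ is Bernoulli with mean $\eta=1/(4n)$.

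For $s\in\mathbb R^I$, let $k^*$ be the least $k$ such that blocks $k,\dots,K$ are closed. Obtain $h(s,\xi)$ from $\nabla H(s)$ by multiplying coordinate $(k^*,j_{k^*})$ by $2b_{k^*}-1$ and setting the rest of block $k^*$ to zero. If $k^*$ does not exist, put $h=\nabla H(s)$. Then $h$ is unbiased for $\nabla H(s)$, and its variance is at most $\sigma^2/2$ by (G2).

Given $x$, let $s=U^T\psi(x)$, and obtain $\tilde s$ by zeroing the coordinates in $[-\tau,\tau]$. Define
$$g_U(x,\xi)=D\psi(x)\,U\Big[h(\tilde s,\xi)+\frac\beta\eta\big(\nabla H(s)-\nabla H(\tilde s)\big)\Big]+2\lambda x.$$
This is unbiased for $\nabla f_U(x)$. If $\nabla H$ is $\Lambda$-Lipschitz, the variance is at most $\sigma^2/2+\Lambda^2|I|\tau^2/\eta$, which is at most $\sigma^2$ for small $\tau$.

*What a query can know.* Restrict to the downward closed set of queries with level below $K$. Fix the seed and the indices $j_{u,k}$ drawn at each query $u$. For $v$ of level $k$, let $I_v$ consist of blocks $1,\dots,k$ together with the indices
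$$(k+1,j_{u,k+1}),\qquad u\prec v,\ \ell(u)=k.$$
Let $I_v^+=I_v\cup\{(k+1,j_{v,k+1})\}$. Transitivity and Lemma 3.1(a) give two facts:

- $I_u^+\subset I_v$ whenever $u\prec v$.
- $I_v$ contains fewer than $b_{k+1}$ indices of block $k+1$, and none of any later block.

Consider an idealized run in which query $v$ receives $D\psi(y_v)Uh(s^\circ,\xi_v)+2\lambda y_v$, where $s^\circ$ is $\tilde s$ with the coordinates outside $I_v$ set to zero. Blocks $k+1,\dots,K$ are closed at $s^\circ$, so $k^*\le k+1$.

An index outside $I_v^+$ either lies in a block after $k^*$, where $h$ vanishes by (G1), or is an unsampled index of block $k^*=k+1$. Thus $h$ is supported on $I_v^+$. By induction along $\prec$, the idealized $y_v$ and $\hat x_v$ depend only on the columns of $U$ indexed by $I_v$, and the response depends only on those indexed by $I_v^+$.

*Comparison with the real run.* Given the columns in $I_v$, any other column is uniform on the unit sphere of a subspace of dimension at least $m-|I|$. Since $\|\psi\|\le r$, its inner product with the idealized $\psi(y_v)$ exceeds $\tau$ in absolute value with probability at most $r^2/(\tau^2(m-|I|))$. The same holds for $\psi(\hat x_v)$.

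For large $m$, the union of these at most $2n|I|$ events has probability at most $1/4$. The probability that some $\beta_v=1$ is also at most $1/4$. Outside these events, induction shows that $\tilde s=s^\circ$ at every query and that the two runs coincide. At least $b_K$ indices of block $K$ lie outside $I_v$, which proves the claim. ∎

### B.4. Proof of Lemma 3.4

After rescaling $f$ and $x$, assume $L=\Delta=1$. Put
$$\mu=\theta^2,\qquad\Lambda=200,\qquad a_k=\frac1{80}\sqrt{\varepsilon_k/\theta},\qquad w_k=40\theta a_k.$$
Since $1-e^{-\theta/4}\ge\theta/5$,
$$w_k^2=\frac{\theta\varepsilon_k}4,\qquad w_ka_k=\frac{\varepsilon_k}{160},\qquad a_k-a_{k+1}\ge\frac{w_k}\Lambda,\qquad\sum_{l\ge k}a_l\le\frac{5a_k}\theta.\tag{B.2}$$
Define
$$Q=\Big\{p\in\mathbb R^I:\ 0\le p_{kj}\le\frac{w_k}{b_k},\ \ \sum_{l\ge k}\sum_ip_{li}\le w_k\ \text{ for all }k,j\Big\},$$
$$H(s)=\max_{p\in Q}\ \sum_{k,j}\Big[p_{kj}\big(a_k-\sqrt{b_k}\,s_{kj}\big)-\frac{b_kp_{kj}^2}{2\Lambda}\Big].$$
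In the variables $\sqrt{b_k}\,p_{kj}$, the objective is $1/\Lambda$-strongly concave and the feasible set lies in a ball of some radius $G$. Hence $H$ is $\Lambda$-smooth and $\|\nabla H\|\le G$. Moreover $\partial_{kj}H=-\sqrt{b_k}\,p_{kj}$, where $p$ is the maximizer.

*$H$ is gated.* We have $\sum_jb_kp_{kj}^2\le w_k\sum_jp_{kj}\le w_k^2$, so (G2) follows from (B.2) and the hypothesis on $b_k$.

For (G1), suppose block $k$ is closed, $l>k$, $s_{li}=0$ and $p_{li}>0$. Then $\sum_jp_{kj}<w_k$, so some $j$ has both $s_{kj}=0$ and $p_{kj}<w_k/b_k$. Moving a little mass from $(l,i)$ to $(k,j)$ is feasible, because no tail sum increases. It changes the objective at rate
$$a_k-a_l-\frac{b_kp_{kj}}\Lambda+\frac{b_lp_{li}}\Lambda>a_k-a_{k+1}-\frac{w_k}\Lambda\ge0,$$
which contradicts optimality.

*Proof of (a).* Use (3.2) with $\lambda=\mu$ and $r\ge6G/\mu$. The function $H(U^T\psi(x))$ is a maximum of functions with $(6G/r)$-Lipschitz gradients. Adding $\mu\|x\|^2$ therefore makes it $\mu$-strongly convex. The smoothness constant of $f_U$ is at most $\Lambda+6G/r+2\mu\le203$. Finally, $f_U\ge0$ and $f_U(0)\le w_1a_1\le1$.

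*Proof of (b).* Let $F(s)=H(s)+\mu\|s\|^2$ and $1/\nu=1/\Lambda+1/(2\mu)$, so that $\nu\le2\theta^2$. Dropping the constraint $p\in Q$ and minimizing coordinatewise gives
$$\min F\le\sum_{k,j}\frac{\nu a_k^2}{2b_k}.\tag{B.3}$$

Suppose $s$ vanishes on a set $A$ of $b_K$ indices in block $K$. Choose $p_{Kj}=w_K/(2b_K)$ on $A$, and $p_{kj}=\nu a_k/b_k$ elsewhere. The coordinate bounds hold. By (B.2), the $k$th tail sum is at most $w_K/2+2\nu\sum_{l\ge k}a_l\le w_k$. So $p\in Q$. Using this $p$ and minimizing over the coordinates of $s$ outside $A$,
$$F(s)\ge\frac{w_Ka_K}2-\frac{w_K^2}{8\Lambda}+\sum_{(k,j)\notin A}\frac{\nu a_k^2}{2b_k}.$$
Subtracting (B.3),
$$F(s)-\min F\ge\frac{w_Ka_K}2-\frac{w_K^2}{8\Lambda}-\frac{\nu a_K^2}2\ge\Big(\frac12-\frac1{40}-\frac1{40}\Big)w_Ka_K>\frac{\varepsilon_K}{360}.$$

It remains to pass from $F$ to $f_U$. We have $f_U(x)\ge F(U^T\psi(x))$, since $\|U^T\psi(x)\|\le\|x\|$. If $s^*$ minimizes $F$, evaluating $f_U$ at $\psi^{-1}(Us^*)$ gives $\min f_U\le\min F+o(1)$ as $r\to\infty$, uniformly in $U$ and $m$. Zeroing coordinates in $[-\tau,\tau]$ increases $F$ by at most $G\tau\sqrt{|I|}$.

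Choose $r$ large and then $\tau$ small. On the event of Lemma 3.3 we obtain $f_U(\hat x_v)-\min f_U\ge\varepsilon_K/400$, and this event has probability at least $1/2$. ∎

## Appendix C. Proofs of Main Results

### C.1. Proof of Theorem 4.1

Take $\theta_0=\theta$. Here $y=(x+\theta z)/(1+\theta)$ and $\tilde z=(1-\theta)z+\theta y$. Since $L\theta^2=\mu$, convexity of the squared norm gives (3.1) with $\rho_k=0$. Also $\Phi_0(0,0)\le2\Delta$, and
$$2(1-\theta)\varepsilon_{k-1}+\frac{\sigma^2}{Lb_k}\le2(1-\theta)\varepsilon_{k-1}+\theta\varepsilon_k\le2\Big(1-\frac\theta2\Big)\varepsilon_{k-1}\le2\varepsilon_k.$$
Lemma 3.2 with $\phi_k=2\varepsilon_k$ proves (a). Part (b) is Lemma 3.4 with $K=\ell(v)+1$, because $e^{-1/2}/800>1/1400$. ∎

### C.2. Proof of Theorem 4.2

*Upper bound.* Write $\tilde z=\alpha_kz$ and take $\theta_0=3/2$. Then
$$\theta_k^2\alpha_k=(1-\theta_k)\theta_{k-1}^2,\qquad\|\tilde z-x^*\|^2\le\alpha_k\|z-x^*\|^2+(1-\alpha_k)R^2.$$
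Thus (3.1) holds with $\mu=0$ and
$$\rho_k=\frac{9(k+3)LR^2}{2(k+1)^2(k+2)^2}.$$
Let $\pi_k=k(k+1)(k+2)$. We have
$$\pi_k(1-\theta_k)=\pi_{k-1},\qquad\pi_k\rho_k\le\tfrac92LR^2,\qquad\pi_k\frac{\sigma^2}{Lb_k}\le6LR^2.$$
Lemma 3.2 therefore applies with $\phi_k=11kLR^2/\pi_k$ for $k\ge1$. At level $0$, use $f(0)-f^*\le LR^2/2$.

*Lower bound.* Fix $K$ and let $b=b_K$. Apply Lemma 3.4 with constant threshold $b$ and with parameters
$$L'=L/203,\qquad\theta=1/K,\qquad\Delta=L'R^2/(2K^2).$$
Its hypothesis holds because $\sigma^2/(\theta L'\varepsilon_k)\ge\sigma^2K^3/(L^2R^2)>b-1$. The instances are $L$-smooth, and $\|x^*\|^2\le2\Delta/(\theta^2L')=R^2$. Hence
$$D_{b_K}(v)<K\quad\Longrightarrow\quad\mathbb E[f(\hat x_v)-f^*]\ge\frac{\Delta e^{-1/2}}{800}\ge10^{-6}\frac{LR^2}{K^2}.\tag{C.1}$$
By Lemma 3.1(b), the premise holds for $K=\ell(v)+1$. ∎

### C.3. Proof of Theorem 4.5

*Upper bound.* Take the $q$ batches of Lemma 3.1(d). If $q\ge1$, run gradient descent with step $1/L$ on the batch averages, and report a uniformly chosen query point, as in [17]. Smoothness gives
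$$\mathbb Ef(x_{i+1})\le\mathbb Ef(x_i)-\frac{\mathbb E\|\nabla f(x_i)\|^2}{2L}+\frac{\sigma^2}{2Lb}.$$
The error is thus at most $2L\Delta/q+\sigma^2/b$, and $D_b(v)+1\le2Jq$. If $q=0$, report $0$ and use $\|\nabla f(0)\|^2\le2L\Delta$ together with $D_b(v)+1\le J$.

*Lower bound.* Let $b(K)=\lceil\sigma^2K/(L\Delta)\rceil$. We show that
$$D_{b(K)}(v)<K\quad\Longrightarrow\quad\mathcal E_{\rm nc}(v)\ge c'L\Delta/K.\tag{C.2}$$
This suffices, because the least $K$ satisfying the premise has $\mathcal M(v)\le3L\Delta/K$. To see this, take $b=b(K-1)$ if $K\ge2$, and let $b\to\infty$ if $K=1$.

Use the constant threshold $b=b(K)$, and put
$$b'=2b-1,\qquad t_{kj}=\sqrt{b'}\,s_{kj},\qquad M_k=\frac1{b'}\sum_j\tanh t_{kj},$$
with $M_0=1$ and $M_{K+1}=-1$. Fix a smooth nondecreasing $\Psi$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$. Let $\chi(t)=\sqrt{1+\min(t,0)^2}-1$, and define
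$$H(s)=\sum_{k=1}^K\Big[-\Psi(M_{k-1})(1+M_k)+\frac1{b'}\sum_j\chi(t_{kj})\Big].$$
Then
$$\sqrt{b'}\,\partial_{kj}H=-\big[\Psi(M_{k-1})+\Psi'(M_k)(1+M_{k+1})\big]\operatorname{sech}^2t_{kj}+\chi'(t_{kj}).\tag{C.3}$$
A closed block has $M_k<1/2$, so (G1) holds. Each block of $\nabla H$ has norm at most an absolute constant $C_0$.

The $M_k$ depend on disjoint blocks and have bounded gradients and Hessians. As a function of $(M_k)$, the first part of $H$ has bounded partial derivatives and a bounded tridiagonal Hessian. Also $\chi'$ is $1$-Lipschitz. So $H$ is smooth with an absolute constant.

Take $\lambda=1/120$ and $r$ large. Then $f_U$ is $C_1$-smooth for an absolute $C_1\ge2C_0^2$, and $f_U(0)-\inf f_U\le2K$. By rescaling we may assume $L=C_1$ and $\Delta=2K$. Now $b-1\le\sigma^2/(2C_1)$, which gives (G2).

Let $s=U^T\psi(\hat x_v)$. For small $\tau$, the event of Lemma 3.3 implies $M_K<3/4$. Let $k$ be the first index with $M_k<3/4$, so that $\Psi(M_{k-1})=1$. Since $\tanh2>0.96$, at least a tenth of the indices $j$ have $t_{kj}\le2$. For these indices the right side of (C.3) is at most $-1/15$, while $2\lambda t_{kj}\le1/30$. Hence
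$$\|\nabla H(s)+2\lambda s\|\ge\frac1{30\sqrt{10}}>\frac1{95}.$$

Let $G=\sup\|\nabla H\|$. If $\|\hat x_v\|\ge(G+1)/(2\lambda)$, then $\|\nabla f_U(\hat x_v)\|\ge1$. Otherwise $U^T\nabla f_U(\hat x_v)=\nabla H(s)+2\lambda s+o(1)$ uniformly as $r\to\infty$. For large $r$ we therefore have $\|\nabla f_U(\hat x_v)\|\ge1/100$ with probability at least $1/2$. Since $L\Delta/K=2C_1$, this proves (C.2). ∎

### C.4. Proof of Corollary 5.1

Take $\Delta t=1$ and call the completion times *ticks*. They form independent Poisson processes of rate one. Let $\zeta(b)=\sqrt{b/N}+b/N$ in case (a), and $\zeta(b)=t_{\mathcal G}(b)$ in case (b). We prove two claims.

- **(U)** In a time window of length $C\zeta(b)$, the value of $D_b$ at a suitable fixed thread increases on an event of probability at least $1/2$ that depends only on the ticks in the window.
- **(L)** For integers $k\ge2$ with $k\asymp K$, with probability at least $1/2$ any given thread has $D_b<k$ at time $ck\zeta(b)$.

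These claims imply the corollary. Take $b=b_k$. After $k$ windows, (U) and Lemma 3.1(b) show that the level stochastically dominates $X\sim\mathrm{Bin}(k,1/2)$. Since $\mathbb E[1/((X+1)(X+2))]\le4/k^2$, the error is at most $44LR^2/k^2$.

For the lower bound, choose $n$ with $\Pr(|P|>n)\le1/4$. The distribution of instances in (C.1) depends on the schedule only through $n$. By (L), the error is therefore at least $10^{-6}LR^2/(4k^2)$ up to time $ck\zeta(b)$.

In each direction choose a suitable $k\asymp K$. Then $b_k\asymp1+S/K$, and $\zeta$ is nondecreasing with $\zeta(jb)\le j\zeta(b)$ for positive integers $j$. This gives the stated rates.

*Complete graph.* The number of queries begun and completed in a window of length $t$ is $Y=\sum_i(X_i-1)_+$, where the $X_i$ are independent Poisson variables of mean $t$. With $W=N\min(t,t^2)$,
$$W/3\le\mathbb EY=N(t-1+e^{-t})\le W,\qquad\operatorname{Var}Y\le W.$$
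For $t=72\zeta(b)$ we have $W\ge72b$, and Chebyshev's inequality gives $\Pr(Y<b)\le36/W\le1/2$. This proves (U).

Let $T_i$ be the first time at which $D_b=i$. For $i\ge1$ the increments $T_{i+1}-T_i$ are independent and identically distributed. Each is the time needed to complete $b$ queries begun at or after $T_i$. One thread begins exactly at $T_i$, so the expected number completed within time $t=\zeta(b)/8$ is at most $t+W\le b/2$. By Markov's inequality, each increment exceeds $\zeta(b)/8$ with probability at least $1/2$. With probability at least $1/2$, at least half of $k-1$ increments do so. This proves (L).

*Bounded degree.* Let $t=t_{\mathcal G}(b)$, and choose a ball of radius $t$ with $V(t)$ threads. Divide the window into three parts of length $C't$. Require that the center's memory reaches the whole ball in the first part, that every thread in the ball ticks $t+1$ times in the second, and that all their memories reach the center in the third. The center then receives at least $tV(t)\ge b$ samples begun with knowledge of its initial memory, so its value of $D_b$ increases.

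There are at most $3(\bar d+1)^t$ requirements. Each asks that a sum of at most $t+1$ unit exponentials be at most $C't$, and fails with probability at most $2^{t+1}e^{-C't/2}$. A large $C'=C'(\bar d)$ gives (U).

For (L), define a *tick path* as a time-increasing sequence of ticks in which consecutive threads are equal or adjacent. Suppose $D_b(v)=i\ge1$, and take $b$ predecessors with $D_b=i-1$. Since $(t-1)V(t-1)<b$, either one of them is on a thread at distance at least $t$ from that of $v$, or $t$ of them are on a single thread. In both cases some such predecessor $u$ is joined to $v$ by a tick path with at least $t$ ticks after the start of $u$, counting a final report as a tick.

Concatenating these paths, $D_b\ge k$ forces a tick path with $M=kt-1$ ticks. The expected number of such paths by time $T$ is at most
$$N(\bar d+1)^M\frac{T^M}{M!}\le N\Big(\frac{e(\bar d+1)T}M\Big)^M.$$
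Since $M$ is at least a constant multiple of $\ln N$, this is at most $1/2$ for $T=ckt$ with a small $c=c(\bar d)$. ∎
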